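# A short proof of the Krotov–Avgustinovich lower bound on the number of perfect binary codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Krotov–Avgustinovich bound, in its exact form, from one recurrence for the number of distance-4 codes spanning a given affine space. The proof uses only parity checks and the fact that half of the points of a binary affine space either span it or form a hyperplane.

## 1. Background and statement

Let $n=2^m\ge16$, and let $B(n-1)$ be the number of 1-perfect binary codes of length $n-1$. Below, a *code* is a subset of $\mathbb F_2^n$ with pairwise distances at least 4. Appending a parity bit shows that $B(n-1)$ is also the number of *extended 1-perfect codes*, that is, codes consisting of $2^{n-1}/n$ words of even weight.

Put
$$v_t=2^{n/2^t-1},\qquad h_t=v_{t+1}v_{t+2}\cdots v_{m-1}=2^{n/2^t-(m-t)-1},$$
$$d_t=2\left(\frac12\binom{2^t}{2^{t-1}}\right)^{n/2^t}\quad(1\le t\le m-2),\qquad d_{m-1}=\frac{n!}{6\,((n/4)!)^4},$$
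$$K(n)=d_{m-1}\prod_{t=1}^{m-2}\left(d_t^{\,v_{t+1}}-d_tv_{t+1}\right)^{h_{t+1}}.$$
For example, $K(16)=10\,510\,500\cdot240^2\cdot25\,920=15\,692\,092\,416\,000\,000$.

**Theorem** (Krotov and Avgustinovich [6, Theorems 1 and 2]).

1. $B(n-1)\ge K(n)$.
2. As $n\to\infty$,
$$K(n)\sim d_{m-1}\prod_{t=1}^{m-2}d_t^{\,h_t}=2^{h_1}\left(3^{2^{n/4-1}}2^{h_2}\right)\left(35^{2^{n/8-1}}2^{h_3}\right)\cdots\frac{n!}{6\,((n/4)!)^4}.$$
3. Different choices in Construction 3 of [6], recalled in Section 4, give different extended 1-perfect codes. Their number is exactly $K(n)$.

**Previous work.** Vasil'ev [1] gave the first doubly exponential lower bound. It was improved by Avgustinovich and Solov'eva [2], by Malyugin [3], and by Krotov [4], who used a construction of Phelps [5] to obtain the factors with $t=1,2$ in part 2. The bound of [6] is the best I know, and I know of no simpler proof than the original, although I could not search the literature.

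The proof in [6] modifies the Hamming code by nested "local automorphisms". It determines neighbourhoods of components and their closures, and decomposes two series of automorphism groups into semidirect products. It then chooses compatible coset representatives and analyses degenerate families of them.

**What is new.** The bound is not new; the contribution is a simpler proof. Instead of parametrizing particular codes and removing redundant parameters, we bound the number of *all* codes with a given size and affine span. This number is invariant under isometries and satisfies a direct recursive inequality. The proof of the bound therefore needs no initial Hamming code, neighbourhoods, closures, automorphism groups or representatives. The numbers $d_t$, which are group indices in [6], come from counting ways to split blocks of coordinates.

I retain two ideas: gluing codes along block parities [5, 6], and distinguishing the results by affine spans, with the exceptions counted by affine functions [6]. No result of these papers is assumed.

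Section 2 is the entire proof of the bound, and Section 3 gives the asymptotics. Section 4 translates the argument into the language of [6] to obtain part 3. It is not needed for parts 1 and 2.

## 2. Proof of the bound

A *flat* is an affine subspace, and *span* means affine span. A *hyperplane* of a flat is the zero set of a nonconstant affine function on it. Over $\mathbb F_2$, the hyperplane determines the function. An *isometry* is a map $x\mapsto a+\pi(x)$, where $\pi$ permutes coordinates, and a *copy* of a set is its image under an isometry. Isometries preserve distances and respect spans.

**Lemma 1.** Let $Z\subseteq W$ be binary linear spaces with $|W|/|Z|=v$. Let $\mathcal L$ be a set of $d$ hyperplanes of $Z$, closed under complementation in $Z$. In each coset $a+Z$ in $W$, choose one of the $d$ sets $a+H$ with $H\in\mathcal L$. For exactly $d^v-dv$ of these choices, the union spans $W$.

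*Proof.* The union contains exactly half of $W$. So it fails to span $W$ if and only if it is the zero set of an affine function $f$ on $W$. Such an $f$ cuts out a member $H$ of $\mathcal L$ on $Z$. Conversely, every affine $f$ that does so arises from exactly one choice, since on $a+Z$ it cuts out $a+H$ or $a+(Z\setminus H)$. There are $d$ possibilities for $f|_Z$, and each has $2^{\dim W-\dim Z}=v$ affine extensions to $W$. ∎

Number the coordinates $0,\dots,n-1$. For a given $t\in\{0,\dots,m-1\}$, write $s=n/2^t$. The *$t$-blocks* are the $s$ residue classes of coordinates modulo $s$, each of size $2^t$. Let $p_t(x)\in\mathbb F_2^s$ list the parities of $x$ on the $t$-blocks. Define
$$Z_t=\ker p_t,\qquad W_t=p_{t-1}^{-1}\{(u,u):u\in\mathbb F_2^s\text{ has even weight}\}\quad(t\ge1).$$
The words $(u,u)$ here have pairwise distances at least 4, and $p_{t-1}$ is onto and does not increase distances. Hence:

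> $(*)$ $W_t$ is a union of $v_t$ cosets of $Z_{t-1}$, called its *cells*. Words in different cells are at distance at least 4.

**Lemma 2.**

(a) For $1\le t\le m-2$, there is a set $\mathcal L_t$ of $d_t$ hyperplanes of $Z_t$, closed under complementation, all of which are copies of $W_t$.

(b) There is a set $\mathcal L_{m-1}$ of $d_{m-1}$ copies of $W_{m-1}$, all consisting of even-weight words.

*Proof.* (a) Let $\mathcal L_t$ consist of the sets
$$\Big\{x\in Z_t:\sum_{i\in S}x_i=\varepsilon\Big\},$$
where $\varepsilon\in\mathbb F_2$ and $S$ contains exactly half of each $t$-block. The space $W_t$ is one of them: take $\varepsilon=0$ and let $S$ be the union of the first $s$ of the $(t-1)$-blocks. Permutations within blocks carry any $S$ to any other. Translation by a weight-2 word of $Z_t$ with exactly one 1 in $S$ changes $\varepsilon$. So all these sets are hyperplanes of $Z_t$ and copies of $W_t$.

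Two sets $S$ define the same function on $Z_t$ exactly when their symmetric difference is a union of blocks. Thus there are $\binom{2^t}{2^{t-1}}^s/2^s$ functions, each giving two hyperplanes.

(b) The space $W_{m-1}$ consists of the words with parity pattern $0000$ or $1111$ on four blocks of size $n/4$. Choose an unordered partition of the coordinates into four equal parts, and one of the four complementary pairs of even-weight patterns on these parts. There are
$$4\cdot\frac{n!}{24\,((n/4)!)^4}=d_{m-1}$$
choices. The words with the chosen patterns form a copy $W$ of $W_{m-1}$. This copy determines the partition, because two coordinates lie in the same part exactly when flipping both preserves $W$. It then also determines the pair of patterns. ∎

**Proof of part 1.** Let $b_t$ be the number of codes of size $v_1\cdots v_t$ whose span is $W_t$. The number is the same for every copy of $W_t$. Since $Z_0=\{0\}$, statement $(*)$ shows that $W_1$ is itself a code of size $v_1$, so $b_1=1$. We claim that
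$$b_{t+1}\ \ge\ \left(d_t^{\,v_{t+1}}-d_tv_{t+1}\right)b_t^{\,v_{t+1}}\qquad(1\le t\le m-2).\tag{1}$$

In each cell $a+Z_t$ of $W_{t+1}$, choose a hyperplane $a+H$ with $H\in\mathcal L_t$, so that together these hyperplanes span $W_{t+1}$. By Lemma 1, the number of ways is the first factor in (1). Then, for each chosen hyperplane, choose one of the $b_t$ codes of size $v_1\cdots v_t$ that span it.

The union $C$ of these codes has size $v_1\cdots v_{t+1}$, spans $W_{t+1}$, and is a code by $(*)$. Moreover, $C$ determines all the choices: the chosen codes are its intersections with the cells, and the chosen hyperplanes are their spans. This proves (1).

Finally, $v_1\cdots v_{m-1}=2^{n-1}/n$. So each of the $d_{m-1}$ flats in $\mathcal L_{m-1}$ is the span of $b_{m-1}$ extended 1-perfect codes. Codes with different spans are different, and iterating (1) gives
$$B(n-1)\ge d_{m-1}b_{m-1}\ge K(n).\qquad∎$$

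## 3. Proof of the asymptotic formula

We have $h_t=v_{t+1}h_{t+1}$ and $h_{t+1}\le v_{t+1}$. The inequality $\prod(1-x_i)\ge1-\sum x_i$, valid for $x_i\in[0,1]$, gives
$$1\ge\frac{K(n)}{d_{m-1}\prod_{t=1}^{m-2}d_t^{\,h_t}}=\prod_{t=1}^{m-2}\left(1-v_{t+1}d_t^{\,1-v_{t+1}}\right)^{h_{t+1}}\ge1-\sum_{t=1}^{m-2}v_{t+1}^2\,d_t^{\,1-v_{t+1}}.$$
The term with $t=1$ tends to 0, because $d_1=2$ and $v_2\to\infty$.

For $k=2^t\ge4$ we have $\frac12\binom{k}{k/2}\ge2^{k/2-1}\ge2^{k/4}$, so $d_t\ge2\cdot2^{n/4}$. With $v=v_{t+1}\ge2$, the corresponding term is at most $v^22^{1-v}2^{-n/4}\le3\cdot2^{-n/4}$. There are fewer than $\log_2n$ terms, so the sum tends to 0. This proves part 2. ∎

## 4. The original construction

We first recall Construction 3 of [6]. Let $\Omega(G)$ be the set of words at distance 1 from some word of $G$. Put
$$V^t=\{(u,u,0,\dots,0):u\in\mathbb F_2^{n/2^t}\text{ has even weight}\},\qquad A^t=V^1+\dots+V^t.$$
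Let $\mathcal A^t$ be the group of isometries preserving $\Omega(A^t)$. Its subgroup $\mathcal B^t$ consists of the isometries that preserve $A^1$ if $t=1$, and of those that permute the sets $r+\Omega(A^{t-1})$, $r\in V^t$, if $t>1$.

Let $\mathcal D^t$ be a set of representatives of the left cosets of $\mathcal B^t$ in $\mathcal A^t$, chosen so that cosets differing by a translation have representatives differing by some translation. A family $(g_r)_{r\in V^{t+1}}$ in $\mathcal D^t$, where $g_r(x)=a_r+\pi_r(x)$, is *degenerate* if all $\pi_r$ coincide and $\{r+a_r:r\in V^{t+1}\}$ is a flat.

The only output at level 1 is $V^1$. The outputs at level $t+1$ are the sets
$$\bigcup_{r\in V^{t+1}}\big(r+g_r(G_r)\big),\tag{2}$$
where the $G_r$ are outputs at level $t$ and $(g_r)$ is nondegenerate. The final codes are $g(G)$, where $g\in\mathcal D^{m-1}$ and $G$ is an output at level $m-1$.

The cells of $W_t$ are the sets $r+Z_{t-1}$, $r\in V^t$. The next two claims identify the choices above with the choices of flats in Section 2.

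**Claim A.** The map $g\mapsto g(W_t)$ is a bijection from $\mathcal D^t$ to $\mathcal L_t$.

*Proof.* By $(*)$ and induction, $A^t$ is a code in $Z_t$ of size $v_1\cdots v_t=2^{n-s-t}$. Its $n2^{n-s-t}=s2^{n-s}$ neighbours therefore exhaust the words with exactly one odd $t$-block. In particular, $\Omega(A^t)=\Omega(Z_t)$.

For $t=m-1$ these are all the odd-weight words, so $\mathcal A^t$ consists of the maps $a+\pi$ with $a$ of even weight. For $t\le m-2$ there are at least four blocks, so $Z_t$ is recovered as the set of words all of whose neighbours lie in $\Omega(A^t)$. Then $\mathcal A^t$ is the stabilizer of $Z_t$. It consists of the maps $a+\pi$ with $a\in Z_t$ and $\pi$ sending blocks to blocks, since the weight-2 words of $Z_t$ determine the blocks. In both cases, the proof of Lemma 2 shows that the orbit of $W_t$ is $\mathcal L_t$.

For $t>1$, recovering $Z_{t-1}$ in the same way shows that $\mathcal B^t$ consists of the isometries permuting the cells of $W_t$. By $(*)$, the cells are the connected components of $W_t$ under steps of distance 2. So $\mathcal B^t$ is the stabilizer of $W_t$. This also holds for $t=1$, since $A^1=W_1$. The orbit–stabilizer correspondence proves the claim. ∎

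**Claim B.** A family $(g_r)$ is degenerate if and only if $U=\bigcup_r(r+g_r(W_t))$ does not span $W_{t+1}$.

*Proof.* Since $U$ is half of $W_{t+1}$, it fails to span exactly when it is a flat. For a degenerate family, $U=\{r+a_r\}_r+\pi(W_t)$ is a flat.

Conversely, if $U$ is a flat, its intersections with the cells are parallel, so the hyperplanes $g_r(W_t)$ of $Z_t$ are parallel. By Claim A and the choice of representatives, the $g_r$ take either one value $a+\pi$ (then put $a'=a$), or two values $a+\pi$ and $a'+\pi$ with disjoint images of $W_t$. Hence
$$\{r+a_r\}_r=U\cap\big(V^{t+1}+\{a,a'\}\big)$$
is an intersection of flats, and the family is degenerate. ∎

**Proof of part 3.** By the claims and induction, (2) is an instance of the gluing in Section 2. Thus every output at level $t$ is a code of size $v_1\cdots v_t$ spanning $W_t$, and the final codes are extended 1-perfect.

The set (2) determines each piece $r+g_r(G_r)$ and its span $r+g_r(W_t)$. By Claim A it determines $g_r$, and hence $G_r$. Likewise, $g(G)$ determines $g$ and $G$. So different choices give different codes.

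By the claims and Lemma 1, there are exactly $d_t^{\,v_{t+1}}-d_tv_{t+1}$ nondegenerate families. The numbers of outputs therefore satisfy (1) with equality. With the $d_{m-1}$ choices of $g$, this gives exactly $K(n)$ codes. ∎

## References

The references are for credit only. Details of [1]–[5] are given from memory.

1. Yu. L. Vasil'ev, On nongroup close-packed codes, *Problemy Kibernetiki* 8 (1962).
2. S. V. Avgustinovich and F. I. Solov'eva, Construction of perfect binary codes by sequential translations of $\tilde\alpha$-components, *Problems Inform. Transmission* 33 (1997).
3. S. A. Malyugin, On a lower bound on the number of perfect binary codes, *Diskretn. Anal. Issled. Oper.* 6 (1999).
4. D. S. Krotov, Lower bounds on the number of $m$-quasigroups of order 4 and the number of perfect binary codes, *Diskretn. Anal. Issled. Oper.* 7 (2000).
5. K. T. Phelps, A general product construction for error correcting codes, *SIAM J. Algebraic Discrete Methods* 5 (1984).
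6. D. S. Krotov and S. V. Avgustinovich, On the number of 1-perfect binary codes: a lower bound, *IEEE Trans. Inform. Theory* 54 (2008), 1760–1765.
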